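\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sig}{\Sigma_{2}^{\mathrm{P}}}

\begin{document}

\title[Hitting All Maximal Independent Sets: A Short Proof]
{A Short Proof that Hitting All Maximal Independent Sets of a
Bipartite Graph is $\sig$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardinal and Joret showed that it is $\sig$-complete to decide whether the
maximal independent sets of a bipartite graph can all be hit with at most $k$
vertices. We give a short proof of their theorem. The reduction accepts an
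arbitrary $\exists\forall$-DNF formula, and its analysis requires no
classification of the maximal independent sets.
\end{abstract}

\maketitle

\section{Introduction}

An independent set of a graph is \emph{maximal} if no vertex can be added to it
without losing independence. A \emph{transversal} of the graph is a set of
vertices that meets all its maximal independent sets. Cardinal and
Joret~\cite{CJ15} proved that the question of whether a graph has a transversal
of size at most $k$ is $\sig$-complete, even for bipartite graphs. This note
gives a simpler proof. The only result we assume is the classical completeness
of $\exists\forall$-DNF formulas for $\sig$.

\subsection{Previous works}
We recall the background, indicating which ideas we borrow, and then compare
our argument with the original one.

\subsubsection{Clique transversals and clique coloring}
In the complement graph, a transversal becomes a \emph{clique transversal}, a
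set meeting all maximal cliques. Minimizing its size was shown to be NP-hard by
Erd\H{o}s, Gallai, and Tuza~\cite{EGT92}, and for complements of bipartite
graphs by Guruswami and Pandu Rangan~\cite{GR00}. Marx~\cite{Marx11} proved that
it is $\sig$-complete to decide whether the vertices can be split into two
clique transversals. Like~\cite{CJ15}, we follow the outline of his reduction:
a truth assignment is encoded by a set of vertices, which fails to be maximal
exactly when some term is satisfied.

\subsubsection{Fibres and extension problems}
A \emph{fibre} of a poset is a transversal of its comparability graph. Duffus,
Kierstead, and Trotter~\cite{DKT91} proved that recognizing a fibre is
coNP-complete, already at height two, and \cite{CJ15} draws on their ideas.
The complementary problem asks for a maximal independent set avoiding a given
set. Casel, Fernau, Khosravian Ghadikolaei, Monnot, and
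Sikora~\cite[Theorems~2 and~3]{CFKMS18} proved it NP-complete on restricted
classes of bipartite graphs. Their reductions join the two literals of a
variable by a five-vertex path whose middle vertex must be avoided. We use this
path for the universal variables.

\subsubsection{The proof of Cardinal and Joret}
The only earlier proof of the theorem that we know of is the one in~\cite{CJ15}.
It starts by making the formula monotone and ``nice''. It then builds a graph
from a six-vertex gadget for each existential variable and a three-vertex gadget
for each term, sorts the maximal independent sets of this graph into nine types,
and shows that a small transversal can be put in a canonical form.

We keep one device from that proof, namely its term gadget: two new vertices
complete a prescribed set to a maximal independent set, and $k$ disjoint such
sets exhaust the budget. The simplification comes from placing all literals on
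the \emph{same} side of the bipartition. A term may then mix positive and
negative literals, so the formula needs no normal form. Moreover, the pair
$\{x_i,\bar x_i\}$ is now independent, so the device that handles the terms also
handles the choice of a value for $x_i$, and the separate variable gadget
disappears. The resulting graph can be analyzed directly, without a list of
types or a canonical form.

\subsection{Plan}
Section~\ref{sec:ph} states the problem from which we reduce.
Section~\ref{sec:main} contains the construction and the proof.

\section{The Polynomial Hierarchy and the class $\sig$}
\label{sec:ph}

The class $\sig=\mathrm{NP}^{\mathrm{NP}}$, on the second level of the
polynomial hierarchy, consists of the problems solvable in nondeterministic
polynomial time with an oracle for NP. Completeness refers to polynomial-time
many-one reductions.

An \emph{$\exists\forall$-DNF formula} is an expression
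\[
\varphi \;=\; \exists x_1\cdots\exists x_n\;\forall y_1\cdots\forall y_m\;
(t_1\lor\cdots\lor t_q),
\]
in which each \emph{term} $t_h$ is a conjunction of literals. We call
$x_i,\bar x_i$ the \emph{$x$-literals} and $y_j,\bar y_j$ the
\emph{$y$-literals}. A \emph{witness} for $\varphi$ is a truth assignment to
$x_1,\dots,x_n$ all of whose extensions to $y_1,\dots,y_m$ satisfy at least one
term. Thus $\varphi$ is true if and only if it has a witness.

\begin{lemma}[Stockmeyer~\cite{S76}; Wrathall~\cite{W76}]
\label{lem:dnf}
Deciding the truth of an $\exists\forall$-DNF formula is $\sig$-complete.
\end{lemma}

The lemma holds even with three literals per term, but we will not need this.

\section{Proof of the Main Result}
\label{sec:main}

\subsection{The Graph}
\label{sec:graph}

Let $\varphi$ be as above. By adding an unused variable if necessary, we assume
that $m\geq 1$. Start with the following graph (see Figure~\ref{fig:graph}):
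\begin{itemize}
\item for each of the $2(n+m)$ literals $\ell$, two adjacent vertices $\ell$
and $\ell'$;
\item for each variable $y_j$, a vertex $c_j$ adjacent to $y_j'$ and
$\bar y_j'$;
\item for each term $t_h$, a vertex $t_h$ adjacent to the (unprimed) literals
that occur in it.
\end{itemize}
This graph is bipartite: put the terms and the primed vertices in side $A$, and
the literals and the vertices $c_j$ in side $B$. We call \emph{blocks} the
$k:=n+m+q$ disjoint sets
\[
\{x_i,\bar x_i\}\quad(1\leq i\leq n),\qquad
\{c_j\}\quad(1\leq j\leq m),\qquad
\{t_h\}\quad(1\leq h\leq q).
\]
For each block $S$, add a new vertex $a_S$ to $A$ and a new vertex $b_S$ to $B$,
and let $M_S:=S\cup\{a_S,b_S\}$. Once all these vertices are in place, for each
block $S$,
\begin{center}
join $a_S$ to all of $B\setminus M_S$, \quad and \quad
join $b_S$ to all of $A\setminus M_S$.
\end{center}
This completes the bipartite graph $G$. It has the following two properties.
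\begin{itemize}
\item[(P1)] \emph{The $k$ sets $M_S$ are disjoint maximal independent sets.}
Indeed, no edge lies inside $M_S$, and each vertex outside $M_S$ is adjacent to
$a_S$ or to $b_S$.
\item[(P2)] \emph{Every $y$-literal is adjacent to every $a_S$, and every primed
vertex is adjacent to every $b_S$.} Indeed, $y$-literals and primed vertices lie
in no set $M_S$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small}]
\node[v] (t1)  at (3.2,1.4) {$t_1$};
\node[v] (t2)  at (5.6,1.4) {$t_2$};
\node[v] (nx)  at (0,0)     {$\bar x_1$};
\node[v] (x)   at (1.2,0)   {$x_1$};
\node[v] (y)   at (3.2,0)   {$y_1$};
\node[v] (c)   at (4.4,0)   {$c_1$};
\node[v] (ny)  at (5.6,0)   {$\bar y_1$};
\node[v] (nxp) at (0,-1.3)  {$\bar x_1'$};
\node[v] (xp)  at (1.2,-1.3){$x_1'$};
\node[v] (yp)  at (3.2,-1.3){$y_1'$};
\node[v] (nyp) at (5.6,-1.3){$\bar y_1'$};
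\draw (nx)--(nxp) (x)--(xp) (y)--(yp)--(c)--(nyp)--(ny);
\draw (x)--(t1)--(y) (x)--(t2)--(ny);
\draw[dashed,rounded corners] (-0.45,-0.45) rectangle (1.65,0.45);
\draw[dashed,rounded corners] (3.95,-0.45) rectangle (4.85,0.45);
\draw[dashed,rounded corners] (2.75,0.95) rectangle (3.65,1.85);
\draw[dashed,rounded corners] (5.15,0.95) rectangle (6.05,1.85);
\node at (7,1.4) {$A$};
\node at (7,0) {$B$};
\node at (7,-1.3) {$A$};
\end{tikzpicture}
\caption{The graph for
$\exists x_1\forall y_1\,((x_1\land y_1)\lor(x_1\land\bar y_1))$ before the
vertices $a_S,b_S$ are added. The blocks are dashed.}
\label{fig:graph}
\end{figure}

\subsection{Main Result}

\begin{theorem}[Cardinal and Joret~\cite{CJ15}]
\label{thm:main}
The following problem is $\sig$-complete: given a bipartite graph $G$ and a
positive integer $k$, does $G$ have a transversal of size at most $k$?
\end{theorem}

\begin{proof}
The problem is in $\sig$: guess a set of at most $k$ vertices, and ask the NP
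oracle whether some maximal independent set avoids it.

For hardness, let $G$ and $k$ be obtained from $\varphi$ as in
Section~\ref{sec:graph}, which takes polynomial time. By Lemma~\ref{lem:dnf},
it suffices to prove that $\varphi$ has a witness if and only if $G$ has a
transversal of size at most $k$.

\medskip
{\bf ($\Rightarrow$)}
Let $\mu$ be a witness. Let $X$ consist of all terms, all vertices $c_j$, and
the $x$-literals that are true under $\mu$. Then $X$ has one vertex in each
block, and $|X|=k$. Suppose that a maximal independent set $I$ avoids $X$.

First, $I$ contains no vertex $b_S$. Otherwise $I\cap A\subseteq M_S$, and since
$I$ contains no term, $I\cap A\subseteq\{a_S\}$. Hence $I\subseteq M_S$ if
$a_S\in I$, and $I\subseteq B$ if $a_S\notin I$. By maximality, $I=M_S$ or
$I=B$. But both of these sets meet $X$.

Second, $I$ does not contain both $y_j$ and $\bar y_j$ for any $j$. Indeed, the
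neighbors of $c_j$ are $y_j'$, $\bar y_j'$, and vertices of the form $a_S$, so
by (P2) each of them is adjacent to $y_j$ or to $\bar y_j$. If both literals
were in $I$, then by maximality $I$ would contain $c_j\in X$.

The $x$-literals in $I$ are false under $\mu$, so we can now extend $\mu$ to an
assignment under which all literals in $I$ are false. As $\mu$ is a witness,
this assignment satisfies some term $t$. The neighbors of $t$ are true literals
and vertices of the form $b_S$, and none of these is in $I$. By maximality, $I$
contains $t\in X$, a contradiction. Thus $X$ is a transversal.

\medskip
{\bf ($\Leftarrow$)}
Let $X$ be a transversal with $|X|\leq k$. By (P1), $X$ consists of exactly one
vertex from each $M_S$. In particular, it contains no primed vertex, no
$y$-literal, and at most one of $x_i,\bar x_i$ for each $i$. Hence there is an
assignment $\mu$ to $x_1,\dots,x_n$ that makes all literals in $X$ true. To see
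that $\mu$ is a witness, extend it arbitrarily to $y_1,\dots,y_m$ and let
\[
I:=\{\ell : \ell\text{ is a false literal}\}\;\cup\;
   \{\ell' : \ell\text{ is a true literal}\}.
\]
This set is independent and avoids $X$, so it is not maximal: some vertex
$v\notin I$ has no neighbor in $I$. Now,
\begin{itemize}
\item $v$ is not of the form $\ell$ or $\ell'$, as $I$ contains one end of each
edge $\ell\ell'$;
\item $v$ is not of the form $c_j$, as $I$ contains $y_j'$ or $\bar y_j'$;
\item $v$ is not of the form $a_S$ or $b_S$, by (P2), as $I$ contains one of
$y_1,\bar y_1$ and one of $y_1',\bar y_1'$.
\end{itemize}
So $v$ is a term. Having no neighbor in $I$, it has no false literal, and is
therefore satisfied. Thus $\mu$ is a witness.
\end{proof}

The two reformulations given in~\cite{CJ15} follow. For the first, take the
complement of $G$. For the second, order the vertices of $G$ by setting $u<v$
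whenever $u\in A$ and $v\in B$ are adjacent, so that the antichains are the
independent sets of $G$. In both cases, membership in $\sig$ is shown as above.

\begin{corollary}
Deciding whether a graph has a clique transversal of size at most a given
integer $k$ is $\sig$-complete, even for complements of bipartite graphs.
\end{corollary}

\begin{corollary}
Deciding whether a poset has a fibre of size at most a given integer $k$ is
$\sig$-complete, even for posets of height two.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{CJ15}
J.~Cardinal and G.~Joret.
Hitting all maximal independent sets of a bipartite graph.
\emph{Algorithmica}, 72(2):359--368, 2015. arXiv:1208.5589.

\bibitem{CFKMS18}
K.~Casel, H.~Fernau, M.~Khosravian Ghadikolaei, J.~Monnot, and F.~Sikora.
Extension of vertex cover and independent set in some classes of graphs and
generalizations. arXiv:1810.04629, 2018.

\bibitem{DKT91}
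D.~Duffus, H.~A. Kierstead, and W.~T. Trotter.
Fibres and ordered set coloring.
\emph{J. Combin. Theory Ser. A}, 58:158--164, 1991.

\bibitem{EGT92}
P.~Erd\H{o}s, T.~Gallai, and Z.~Tuza.
Covering the cliques of a graph with vertices.
\emph{Discrete Math.}, 108:279--289, 1992.

\bibitem{GR00}
V.~Guruswami and C.~Pandu Rangan.
Algorithmic aspects of clique-transversal and clique-independent sets.
\emph{Discrete Appl. Math.}, 100:183--202, 2000.

\bibitem{Marx11}
D.~Marx.
Complexity of clique coloring and related problems.
\emph{Theoret. Comput. Sci.}, 412:3487--3500, 2011.

\bibitem{S76}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.}, 3:1--22, 1976.

\bibitem{W76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.}, 3:23--33, 1976.

\end{thebibliography}

\end{document}
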